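\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem*{known}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title{On constant cycle curves in some surfaces of geometric genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that there are regular surfaces of geometric genus one that contain no constant cycle curve. In particular, the Picard group of such a surface need not be generated by constant cycle curves, which answers a question of Ze Xu.
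\end{abstract}

\maketitle

\section*{Introduction}

Unless stated otherwise, surfaces are smooth, connected and projective over $\C$, and curves on them are integral. Chow groups have rational coefficients. A surface $S$ is \emph{regular} if $q(S)=0$. Following Huybrechts \cite{huy}, a curve $C\subset S$ is a \emph{constant cycle curve} if all its points have the same class in $\CH_0(S)$. For regular surfaces, integral coefficients give the same notion, by Roitman's theorem \cite{roitman}.

Rational curves are the first examples, and K3 surfaces have many of them; see \cite[Theorem 1.1]{ll} and \cite{bv}.

\begin{known}[Bogomolov--Mumford, Beauville--Voisin]
On a K3 surface, every effective divisor is linearly equivalent to a sum of rational curves, and all points on rational curves have the same class in $\CH_0$.
\end{known}

Thus the Picard group of a K3 surface is generated by constant cycle curves, and this is why all intersections of divisors are proportional in its Chow ring. Bloch's conjectures predict that zero-cycles on any regular surface with $p_g=1$ behave like those on a K3 surface. In his work on multiplicative Chow--K\"unneth decompositions, Xu \cite[Remark 3.3]{xu} asked the following.

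\begin{question}
Is the Picard group of every regular surface of geometric genus one generated by constant cycle curves?
\end{question}

The answer is no. There may be no such curve at all.

\begin{mainthm}\label{thm main}
Let $\alpha\in\{2,3\}$. The moduli space of minimal surfaces of general type with $p_g=1$, $q=0$ and $K^2=\alpha$ has an irreducible component whose very general member contains no constant cycle curve.
\end{mainthm}

The points rationally equivalent to a given point form a countable union of closed subsets. Hence we obtain:

\begin{maincor}
On the surfaces of Theorem \ref{thm main}, every point is rationally equivalent to at most countably many points.
\end{maincor}

Surfaces without constant cycle curves were known in large geometric genus. Voisin \cite{voisin} proved that no two distinct points of a very general surface of degree at least $7$ in $\PP^3$ are rationally equivalent, and Chen, Lewis and Sheng \cite{cls} extended this to degree $6$. Their arguments use infinitesimal invariants of zero-cycles. We argue instead by specialization to the surfaces of Todorov \cite{todorov, morrison}; see also \cite{cd} for the case $K^2=2$. These are double covers of nodal K3 surfaces, and their branch curve moves while the K3 surface stays fixed. They carry divisor classes that become transcendental on a general deformation. Such a class has torsion restriction to any limit of constant cycle curves, and a monodromy argument shows that this is impossible. The idea of testing constant cycle curves by Abel--Jacobi invariants is taken from \cite{huy}. Our method does not decide the case $K^2=1$.

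Our second result answers Xu's question in the other Kodaira dimensions. It shows that a surface as in Theorem \ref{thm main} has to be of general type.

\begin{mainthm}\label{thm elliptic}
\begin{enumerate}[(i)]
\item If $S$ is a regular surface with $p_g=1$ that is not of general type, then its constant cycle curves generate a subgroup of finite index in $\Pic(S)$.
\item Let $m_0,\ldots,m_n\geq2$ be integers. There is a regular elliptic surface with $p_g=1$, whose multiple fibers have multiplicities $m_0,\ldots,m_n$, for which this index is divisible by $m_0$.
\end{enumerate}
\end{mainthm}

Theorem \ref{thm main} is proved in Section \ref{sec proof} and Theorem \ref{thm elliptic} in Section \ref{sec elliptic}.

\subsection*{Notations} The normalization of a curve $C$ is $\widetilde C$, and the graph of a morphism $g$ is $\Gamma_g$. The projections of a product are $pr_1$ and $pr_2$. If an involution acts on a vector space $V$, then $V^+$ and $V^-$ are its invariant and anti-invariant parts. For a regular surface we view $\Pic(S)_\Q$ as a subspace of $\HH^2(S,\Q)$.

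\section{Constant cycle curves in families}

A morphism of surfaces maps a constant cycle curve to a point or to a constant cycle curve. Since $\CH_0$ is a birational invariant, a curve is a constant cycle curve if and only if its strict transform under a blow-up is one. We also need the following known fact; \emph{cf.} \cite{huy}.

\begin{lem}\label{lem countable}
A surface $S$ with $p_g>0$ has at most countably many constant cycle curves.
\end{lem}

\begin{proof}
The pairs of points with the same class form a countable union of closed subsets $Z_i\subset S\times S$. A curve $C$ is a constant cycle curve if and only if $C\times C\subset Z_i$ for some $i$. For each $i$ this is a closed condition on the Hilbert scheme of integral curves. If there were uncountably many constant cycle curves, a family of them would therefore cover a dense open subset of $S$. Each member meets a fixed ample curve, so $\CH_0(S)$ would be supported on that curve. This contradicts Mumford's theorem \cite{mumford, bs}.
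\end{proof}

A limit of constant cycle curves is subject to more conditions than an arbitrary constant cycle curve.

\begin{prop}\label{prop limit}
Let $\mathcal S\to T$ be a smooth projective family of regular surfaces over a smooth curve, and let $0\in T$. Assume that the geometric generic fiber contains a constant cycle curve. Let $r\in\Pic(S_0)_\Q$ be orthogonal to
\begin{enumerate}[(a)]
\item every class in $\HH^2(S_0,\Q)$ that remains of type $(1,1)$ on the nearby fibers, and
\item every constant cycle curve of $S_0$.
\end{enumerate}
Then $S_0$ contains a constant cycle curve $C$ such that $r$ restricts to zero in $\Pic(\widetilde C)_\Q$.
\end{prop}

\begin{proof}
Let $g:C_\eta\to S_\eta$ be the normalization of a constant cycle curve in the geometric generic fiber, and let $x$ be a point of its image. The cycle $\Gamma_g-C_\eta\times x$ restricts to zero on every fiber of $pr_1$. By Bloch and Srinivas \cite{bs}, it is equivalent to a cycle supported on finitely many fibers:
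\[
\Gamma_g=C_\eta\times x+\sum_j c_j\times D_j \quad\mbox{in } \CH^2(C_\eta\times S_\eta),
\]
with $c_j\in\Pic(C_\eta)_\Q$ and $D_j\in\Pic(S_\eta)_\Q$. After a finite base change, we may assume that this relation is defined over $\C(T)$.

Choose a regular projective model $\mathcal C\to T$ of $C_\eta$ to which $g$ extends, and whose fiber over $0$ has simple normal crossings support. Let $C_1,\ldots,C_u$ be the components of that fiber. The variety $\mathcal C\times_T\mathcal S$ is smooth. After shrinking $T$ around $0$, the relation extends to it up to the push-forward of classes $Z_i\in\CH^1(C_i\times S_0)$. As $S_0$ is regular, we have $Z_i=pr_1^*a_i+pr_2^*d_i$ for divisor classes $a_i$ on $C_i$ and $d_i$ on $S_0$.

Now restrict to $C_l\times S_0$. The terms $a_i$ contribute zero, since $\CH^2(C_l)=0$. Writing $g_l:=g|_{C_l}$, we get
\begin{equation}\label{eq limit}
\Gamma_{g_l}=C_l\times x_0+\sum_j c_{j,l}\times D_{j,0}+\sum_i (C_i|_{C_l})\times d_i .
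\end{equation}
Here $x_0$ and $D_{j,0}$ are the specializations of $x$ and $D_j$, and $c_{j,l}\in\Pic(C_l)_\Q$. Letting \eqref{eq limit} act on points of $C_l$ shows that $g_l(C_l)$ is a point or a constant cycle curve. Letting its transpose act on $r$, and using \emph{(a)}, gives
\[
g_l^*r=V|_{C_l},\qquad\mbox{where } V:=\sum_i(d_i\cdot r)\,C_i .
\]
By \emph{(b)}, the left-hand side has degree zero for every $l$. Zariski's lemma then says that $V$ is a rational multiple of the whole fiber. Hence $g_l^*r=0$ in $\Pic(C_l)_\Q$ for every $l$.

A relatively ample class has positive degree on $C_\eta$, so some $C_l$ maps onto a curve $C$. The pull-back $\Pic(\widetilde C)_\Q\to\Pic(C_l)_\Q$ is injective, and the proposition follows.
\end{proof}

\section{Todorov surfaces and their deformations}\label{sec todorov}

From now on $\alpha\in\{2,3\}$. We recall Todorov's construction \cite{todorov, morrison} in the form that we need.

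\begin{lem}\label{lem K3}
There exist a K3 surface $Y$, a class $L\in\Pic(Y)$ with $L^2=2\alpha$, and disjoint smooth rational curves $E_1,\ldots,E_{\alpha+8}$ on $Y$, with sum $E$, such that:
\begin{enumerate}[(i)]
\item $|L|$ contracts the $E_i$ to nodes and embeds the resulting surface $\overline Y$ in $\PP^{\alpha+1}$;
\item $L+E=2M$ for some $M\in\Pic(Y)$;
\item $L$ and the $E_i$ span $\Pic(Y)_\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find an example in which $L$ is base point free and orthogonal to the $E_i$, and \emph{(ii)} holds. For $\alpha=2$, resolve the ten nodes of a general quartic symmetroid and let $L$ be the hyperplane class. Then $3L-E$ is divisible by $2$; see \cite{cossec}. For $\alpha=3$, resolve a general Kummer quartic, with hyperplane class $H$. The sum of the sixteen exceptional curves is divisible by $2$. Choose five nodes that span $\PP^3$. No three are collinear, so they are cut out by quadrics. Let $L$ be $2H$ minus the five corresponding curves, and let the $E_i$ be the eleven others.

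Replace this example by a very general small deformation on which $L$ and the $E_i$ remain algebraic. The properties above persist, and \emph{(iii)} holds. Let $\Gamma$ be a curve other than the $E_i$, and set $d:=L\cdot\Gamma$ and $e_i:=E_i\cdot\Gamma\geq0$. Then
\begin{equation}\label{eq curve}
\Gamma=\frac{d}{2\alpha}L-\sum_i\frac{e_i}{2}E_i,\qquad \Gamma^2=\frac{d^2}{2\alpha}-\frac12\sum_ie_i^2 .
\end{equation}
In particular $d>0$. By Saint-Donat \cite[Theorems 5.2 and 6.1]{sd}, either \emph{(i)} holds, or $|L|$ maps $Y$ two-to-one onto a surface of degree $\alpha$ and $Y$ contains a genus one curve with $d=2$. For $\alpha=3$ the second case is excluded by \eqref{eq curve}, as $\Gamma^2$ is an integer. For $\alpha=2$ it is excluded because the symmetroid lies on no quadric, and this is an open condition.
\end{proof}

Fix such a surface $Y$. Let $U\subset\HH^0(Y,L)$ be the open set of sections $f$ whose divisor $B_f$ is smooth and disjoint from $E$. For $f\in U$, let $\widehat S_f\to Y$ be the double cover branched along $B_f+E$. The curves over the $E_i$ are $(-1)$-curves, and we contract them to obtain the \emph{Todorov surface} $S_f$. We denote by $\iota$ the covering involution and by $R\subset S_f$ the curve over $B_f$.

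We have $M^2=-4$, so $\chi(Y,M)=0$. The Kawamata--Viehweg theorem applied to $M=\frac12L+\frac12E$ gives $\HH^i(Y,M)=0$ for $i>0$. Hence $M$ and $M^{-1}$ have no cohomology, and $p_g(S_f)=1$, $q(S_f)=0$. The $2$-form $\sigma$ of $S_f$ comes from $Y$, and its divisor is $R$. It follows that $K_{S_f}$ is ample, with $K_{S_f}^2=\alpha$. Since $\sigma$ is invariant,
\[
\HH^2(S_f,\Q)^-=\Pic(S_f)^-_\Q .
\]

\begin{prop}\label{prop deform}
Let $Z$ be an irreducible component of the Kuranishi space of $S=S_f$. Let $N\subset\HH^2(S,\Q)$ be the space of classes that remain of type $(1,1)$ along $Z$. Then $\Pic(S)^-_\Q$ contains a non-zero class orthogonal to $N$.
\end{prop}

\begin{proof}
At the isolated fixed points of $\iota$ the tangent space is anti-invariant. Therefore
\[
\HH^1(S,T_S)^+=\HH^1(\widehat S_f,T_{\widehat S_f})^+=\HH^1\big(Y,T_Y(-\log(B_f+E))\big).
\]
Consider the exact sequence
\[
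0\to T_Y(-\log(B_f+E))\to T_Y\to\OO_{B_f}(B_f)\oplus\bigoplus_i\OO_{E_i}(E_i)\to0 .
\]
The last term has $h^0=\alpha+1$ and $h^1=\alpha+9$. The $20$-dimensional space $\HH^1(Y,T_Y)$ maps onto its $\HH^1$, because the classes of $B_f$ and the $E_i$ are independent. Thus
\[
\dim\HH^1(S,T_S)^+=(\alpha+1)+20-(\alpha+9)=12 .
\]
On the other hand,
\[
\dim Z\geq-\chi(T_S)=10\chi(\OO_S)-2K_S^2=20-2\alpha>12 .
\]
So the Zariski tangent space of $Z$, taken with its reduced structure, does not inject into $\HH^1(S,T_S)^+$ under the projection. It contains a non-zero $\xi\in\HH^1(S,T_S)^-$.

Contraction with $\sigma$ gives an $\iota$-equivariant exact sequence
\[
0\to T_S\to\Omega^1_S\to\Omega^1_S|_R\to0 .
\]
The anti-invariant part of $\Omega^1_S|_R$ is the conormal bundle of $R$, which has degree $-\alpha$ and hence no sections. Therefore $\xi\lrcorner\,\sigma\in\HH^{1,1}(S)^-$ is non-zero. It is orthogonal to $N$, since $\xi$ is tangent to $Z$. The spaces $N^\perp$ and $\HH^2(S,\Q)^-$ thus meet non-trivially after tensoring with $\C$, and so they do over $\Q$.
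\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

We first describe the monodromy of the family $(S_f)_{f\in U}$. We then use it to show that the conclusion of Proposition \ref{prop limit} fails for a very general $S_f$.

\subsection{Vanishing cycles} The surface $\overline Y$ is not covered by lines, so its dual variety is a hypersurface. A general tangent hyperplane is then tangent at a single point, which is a general point of $Y$, and it cuts out a curve with an ordinary node there \cite{katz}. The complement of $U$ consists of the cone $Y^\vee$ over the dual variety and of the $\alpha+8$ hyperplanes of sections vanishing at a node of $\overline Y$.

Near a general point of $Y^\vee$, the surface $S_f$ acquires one node. There is a vanishing sphere $\delta$, and the local monodromy is $r\mapsto r+(r\cdot\delta)\delta$.

\begin{lem}\label{lem span}
Let $r\in\HH^2(S_f,\Q)^-$. If the transport of $r$ along every path in $U$ is orthogonal to $\delta$, then $r=0$.
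\end{lem}

\begin{proof}
The group $\pi_1(U)$ is generated by the conjugates of the meridians of the boundary components. By assumption, those attached to $Y^\vee$ fix $r$.

Near a node of $\overline Y$, write $\overline Y=\C^2/\pm1$. Close to a general section vanishing at that node, $S_f$ is locally
\[
\{w^2=t+u^2+v^2\}\,/\,(u,v,w)\sim(-u,-v,-w),
\]
and it does not degenerate elsewhere. The Milnor fiber has the homotopy type of the real projective plane. It has no rational cohomology in degree $2$, so these meridians act trivially on $\HH^2(S_f,\Q)$.

Thus $r$ is fixed by $\pi_1(U)$. But the loop $\theta\mapsto e^{i\theta}f$, $0\leq\theta\leq2\pi$, acts as $\iota$. Hence $r=-r$.
\end{proof}

\subsection{Constant cycle curves on a very general Todorov surface}

\begin{prop}\label{prop key}
Let $f\in U$ be very general, and let $C\subset S_f$ be a constant cycle curve. Then $\iota(C)=C$, and the restriction map $\Pic(S_f)^-_\Q\to\Pic(\widetilde C)_\Q$ is injective.
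\end{prop}

\begin{proof}
The curve $C$ lies over a constant cycle curve $\Gamma\subset Y$ different from the $E_i$. By Lemma \ref{lem countable} there are only countably many such $\Gamma$, and they do not depend on $f$. So we may fix $\Gamma$ and prove the assertions for the curves over $\Gamma$, for $f$ outside a countable union of locally closed analytic subsets of positive codimension.

Choose a sequence of blow-ups $Y'\to Y$, with centers over a finite set $\Sigma\subset Y$, having the following properties. The strict transform $\Gamma'$ of $\Gamma$ is smooth. The sum $E'$ of the components of odd multiplicity in the total transform of $E$ is smooth and transverse to $\Gamma'$. We have $L+E'=2M'$ for some $M'\in\Pic(Y')$.

Let $U'\subset U$ be the dense open set where $B_f$ avoids $\Sigma$ and is transverse to $\Gamma$. For $f\in U'$, let $S'_f\to Y'$ be the double cover branched along $B_f+E'$, and let $C'_f$ be the preimage of $\Gamma'$. The surface $S'_f$ is a blow-up of $S_f$. The curve $C'_f$ is smooth, and it is connected because $B_f$ meets $\Gamma$. So there is only one curve $C\subset S_f$ over $\Gamma$. It is invariant under $\iota$, and $\widetilde C=C'_f$.\medskip

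\noindent\emph{Step 1: a family of meromorphic forms.} We claim that $g(C'_f)>g(\Gamma')$. Otherwise, the Riemann--Hurwitz formula shows that the ramified cover $C'_f\to\Gamma'$ has exactly two branch points. In the notation of \eqref{eq curve}, it has $d$ branch points on $B_f$, and at least one more for each $i$ with $e_i$ odd. Thus $d\leq2$. Since $\Gamma^2$ is an integer, \eqref{eq curve} forces $d=\alpha=2$. Then all the $e_i$ are even, so $\Gamma^2$ is odd. This is impossible on a K3 surface, and the claim follows.

The surface $S'_f$ is regular and has no anti-invariant $2$-form. The residue therefore gives
\[
\HH^0(Y',K_{Y'}+M'+\Gamma')=\HH^0(S'_f,K_{S'_f}+C'_f)^-\simeq\HH^0(C'_f,K_{C'_f})^-\neq0 .
\]
The space on the left does not depend on $f$. Fix a non-zero element $s$ in it. It defines a $2$-form $\omega_f$ on $S'_f$ with a simple pole along $C'_f$, depending holomorphically on $f$.

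For a locally constant family of classes $\gamma\in\HH_2(S'_f\setminus C'_f,\Z)$, the period $\int_\gamma\omega_f$ is a holomorphic function of $f$. We take $f$ so general that any of these countably many functions that vanishes at $f$ vanishes identically.\medskip

\noindent\emph{Step 2: a vanishing period.} Suppose that $r\in\Pic(S_f)^-_\Q$ restricts to zero in $\Pic(C'_f)_\Q$. After multiplying $r$ by a positive integer, its pull-back to $S'_f$ is represented by a divisor $D$, transverse to $C'_f$, such that $D|_{C'_f}$ is principal. By Abel's theorem, $D|_{C'_f}$ bounds a $1$-chain $c$ on $C'_f$ along which every holomorphic $1$-form has integral zero.

As in \cite{griffiths}, remove from $D$ small discs around $D\cap C'_f$, and close up with a tube over $c$. This yields a $2$-cycle $\gamma$ in $S'_f\setminus C'_f$ that is homologous to $D$ in $S'_f$. The form $\omega_f$ restricts to zero on the complex curve $D$. Shrinking the tube, we find
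\[
\int_\gamma\omega_f=\pm2\pi i\int_c\mathrm{Res}\,\omega_f=0 .
\]
By the choice of $f$, this period remains zero when $\gamma$ is transported along any path in $U'$.\medskip

\noindent\emph{Step 3: degeneration to a node.} Let $f_0$ be a general point of $Y^\vee$, and let $y$ be the node of $B_{f_0}$. The point $y$ is general in $Y$, so $y\notin\Gamma\cup E\cup\Sigma$ and $s(y)\neq0$. By biduality, the dual variety of $\overline Y$ is not contained in the dual of a curve or of a point. Hence $B_{f_0}$ avoids $E\cup\Sigma$ and is transverse to $\Gamma$.

Near $f_0$, the pair $(S'_f,C'_f)$ thus degenerates only over $y$, away from $C'_f$. Over a small disc transverse to $Y^\vee$ at $f_0$, there are local coordinates in which
\[
S'_f:\ u^2+v^2+w^2=t,\qquad \omega_f=a(u,v,t)\,\frac{du\wedge dv}{w},\qquad a(0,0,0)\neq0 .
\]
For small $t>0$, the vanishing cycle $\delta$ is the real sphere of radius $\sqrt t$, and
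\[
\int_\delta\omega_f=\pm4\pi\sqrt t\,\big(a(0,0,0)+o(1)\big)\neq0 .
\]

Transport $\gamma$ to this fiber along any path in $U'$. Going once around $f_0$ replaces $\gamma$ by $\gamma+(\gamma\cdot\delta)\delta$. Both cycles have period zero by Step 2, so $\gamma\cdot\delta=0$. Thus the transport of $r$ is orthogonal to $\delta$. Since $\pi_1(U')\to\pi_1(U)$ is surjective, Lemma \ref{lem span} gives $r=0$.
\end{proof}

\subsection{End of the proof} Let $S_0:=S_f$ be as in Proposition \ref{prop key}. Its canonical class is ample, so its Kuranishi family has an algebraic model. Let $\mathcal S\to\mathcal T$ be the restriction of this model to an irreducible component of the base through $0$. We show that its very general fiber contains no constant cycle curve.

Choose a countable algebraically closed field $k$ over which the family is defined. Call $t\in\mathcal T$ \emph{generic} if it lies in no proper subvariety defined over $k$. The fibers over generic points are isomorphic to one another as abstract schemes; see \cite[Lemma 2.1]{vial}. So either none of them contains a constant cycle curve, or all of them do. Suppose that all of them do.

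Let $T\to\mathcal T$ be a morphism from a smooth connected curve whose image contains $0$ and a generic point. We also write $0$ for a point of $T$ over $0$. All but countably many points of $T$ map to generic points. By the same lemma, the geometric generic fiber over $T$ contains a constant cycle curve.

A small neighborhood of $0$ in $T$ maps into an analytic branch $Z$ of $\mathcal T$ at $0$, which is an irreducible component of the Kuranishi space. Proposition \ref{prop deform} provides a non-zero class $r\in\Pic(S_0)^-_\Q$ orthogonal to all classes that remain of type $(1,1)$ along $Z$.

We check the hypotheses of Proposition \ref{prop limit}. A line bundle on the fiber over a generic point extends over an \'etale neighborhood of that point in $\mathcal T$. Hence a class that remains of type $(1,1)$ along $T$ does so on a non-empty open subset of $Z$, and thus on all of $Z$. This gives \emph{(a)}. Condition \emph{(b)} holds because $r$ is anti-invariant, while constant cycle curves on $S_0$ are invariant.

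Therefore $r$ restricts to zero in $\Pic(\widetilde C)_\Q$ for some constant cycle curve $C\subset S_0$. This contradicts Proposition \ref{prop key}, and Theorem \ref{thm main} is proved. \qed

\section{Surfaces that are not of general type}\label{sec elliptic}

Let $K:=\C(\PP^1)$, and let $J\to\PP^1$ be an elliptic K3 surface with a section and with generic fiber $J_K$. We use the following facts from Ogg--Shafarevich theory \cite[Chapter V]{codo}. Every class $\xi\in\HH^1(K,J_K)$ is represented by the generic fiber of a relatively minimal elliptic surface with $p_g=1$ and $q=0$. The map
\[
\HH^1(K,J_K)\to\bigoplus_{t\in\PP^1}\HH^1(K_t,J_K),\qquad \xi\mapsto(\xi_t),
\]
where $K_t$ is the completion at $t$, is surjective. Its kernel is the countable group $\mathrm{Br}(J)$. If $J_t$ is smooth, the summand at $t$ is isomorphic to $(\Q/\Z)^2$. The multiplicity of the fiber over $t$ is the order of $\xi_t$.

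\begin{proof}[Proof of Theorem \ref{thm elliptic}]
\emph{(i)} As $\Pic(S)$ is finitely generated, we must show that constant cycle curves span $\Pic(S)_\Q$. This property is preserved by blowing up, so we may assume that $S$ is minimal. It holds for K3 surfaces. Otherwise $S$ is an elliptic surface over $\PP^1$ with $\chi(\OO_S)=2$, and its Jacobian $J$ is a K3 surface.

Let $A$ be a line bundle of degree $d>0$ on the fibers. Consider the rational map $\varphi:S\dashrightarrow J$ given by $x\mapsto\OO(dx)\otimes A^{-1}$. On a smooth fiber, it is the quotient by the $d$-torsion translations. Hence $\varphi^*\varphi_*$ is multiplication by $d^2$, both on $\CH_0(S)$ and on $\Pic(S_K)_\Q$. The first identity shows that a horizontal curve of $S$ mapping onto a rational curve of $J$ is a constant cycle curve. Since rational curves generate $\Pic(J)$, the second shows that these curves span $\Pic(S_K)_\Q$.

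It remains to treat vertical curves. Such a curve is rational or has class proportional to that of a fiber. Since $c_2(S)=24$, some fiber has only rational components. This proves \emph{(i)}.\medskip

\emph{(ii)} Take $J$ with $24$ nodal fibers, so that its monodromy group is $\mathrm{SL}_2(\Z)$ \cite{moishezon}. Choose distinct points $t_1,\ldots,t_n$ with smooth fibers. There are countably many classes in $\HH^1(K,J_K)$ that are locally trivial away from these points. By Lemma \ref{lem countable}, each of the corresponding surfaces has countably many horizontal constant cycle curves. So we can choose a further point $t_0$, with $J_{t_0}$ smooth, over which the normalizations of all these curves are unramified.

Choose $\xi$ with $\xi_{t_i}$ of order $m_i$ for $0\leq i\leq n$, and with $\xi_t=0$ elsewhere. Let $S$ be the associated surface, $X$ its generic fiber, and $F$ the class of a fiber. Set $m:=m_0$. The curve $\Pic^m_X$ has class $m\xi$, which is locally trivial away from $t_1,\ldots,t_n$. Consider the morphism
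\[
\psi:X\to\Pic^m_X,\qquad x\mapsto\OO(mx).
\]
Let $G:=\mathrm{Gal}(\overline K/K)$, and let $I\subset G$ be the closed normal subgroup generated by the inertia groups over $t_0$. Since $J$ has good reduction at $t_0$, a point $a\in J_K(\overline K)$ is fixed by $I$ as soon as $ma$ is.

Let $C\subset S$ be a horizontal constant cycle curve, and let $x\in X(\overline K)$ be a point on it. Then $\psi(x)$ lies on a constant cycle curve. By the choice of $t_0$, the group $I$ fixes $\psi(x)$ and its conjugates. We thus have a homomorphism
\[
c:I\to J_K[m](\overline K),\qquad \tau\mapsto\tau x-x .
\]
For $g\in G$, the point $m(gx-x)=g\psi(x)-\psi(x)$ is fixed by $I$, and hence so is $gx-x$. It follows that
\[
c(\tau)=\tau gx-gx=g\,c(g^{-1}\tau g).
\]
So the image of $c$ is stable under $G$. As $G$ acts through $\mathrm{SL}_2(\Z/m)$, this image is the full $l$-torsion subgroup for some $l$ dividing $m$. Then $\OO(lx)$ is a point of $\Pic^l_X$ fixed by $I$, which gives $l\xi_{t_0}=0$. Hence $l=m$.

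Therefore $I$ acts transitively on the fiber of $\psi$ through $x$, and
\[
C\cdot F=m^2\,[K':K],\qquad\mbox{where } K':=K(\psi(x)).
\]
Let $\nu$ be the positive generator of $\{D\cdot F: D\in\Pic(S)\}$. By Tsen's theorem, $\psi(x)$ is represented by a line bundle of degree $m$ on $X_{K'}$. Its norm has degree $m\,[K':K]$, so this number is divisible by $\nu$. Thus $m\nu$ divides $C\cdot F$. The surjective homomorphism
\[
\Pic(S)\to\Z/m,\qquad D\mapsto(D\cdot F)/\nu,
\]
therefore vanishes on all constant cycle curves, horizontal or vertical. This proves \emph{(ii)}.
\end{proof}

\end{document}
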